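\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Resolvent Estimates and Convergence Rates\\ in Homogenization of Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Stokes systems with rapidly oscillating periodic coefficients in bounded domains, we prove resolvent estimates in $L^q$, $1<q\le\infty$, that are uniform in the period $\e$ and the spectral parameter $\lambda$, and the convergence rate $\e|\lambda|^{-1/2}$ in operator norm. These give the rate $\e t^{-1/2}$ in the maximum norm for the Stokes semigroup and for the Navier--Stokes system. The proofs rest on a locally uniform energy estimate, valid for all bounded measurable coefficients in all bounded Lipschitz domains.
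\end{abstract}

\section{Introduction and Main Results}

This paper deals with the resolvent problem for Stokes systems with rapidly oscillating coefficients in a bounded domain $\Omega\subset\R^d$, $d\ge2$,
\begin{equation}\label{res}
\left\{
\begin{aligned}
\lambda u_\e+\cL_\e(u_\e)+\nabla p_\e&=F+\dv h&\quad&\text{in }\Omega,\\
\dv u_\e&=0&&\text{in }\Omega,\\
u_\e&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $0<\e\le1$ and $\cL_\e=-\dv(A(x/\e)\nabla)$. The coefficient $A=(a_{ij}^{\alpha\beta}(y))$ is real and measurable, not necessarily symmetric. The ellipticity condition is
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|\qquad\text{for }y\in\R^d,\ \xi\in\R^{d\times d},
\end{equation}
with $\mu>0$, and the periodicity condition is
\begin{equation}\label{per}
A(y+z)=A(y)\qquad\text{for }y\in\R^d,\ z\in\mathbb{Z}^d.
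\end{equation}
Solutions are complex valued, and the dot product is bilinear. By (\ref{ell}) there is $\omega\in[0,\pi/2)$ with $|\arg(A\xi\cdot\bar\xi)|\le\omega$ for all complex $\xi\ne0$; if $A$ is symmetric one may take $\omega=0$. We fix $\theta\in(\pi/2,\pi-\omega)$ and always assume
\[
\lambda\in\Sigma=\{|\arg\lambda|\le\theta\}\cup\{0\},\qquad\text{and write}\qquad \ell=(1+|\lambda|)^{-1/2}.
\]
The space $L^2_\sigma$ consists of the $F\in L^2(\Omega)$ with $\dv F=0$ in $\Omega$ and $F\cdot n=0$ on $\partial\Omega$. We denote by $\PP$ the orthogonal projection onto $L^2_\sigma$, and by $\|\cdot\|_q$ the norm of $L^q(\Omega)$.

Let $u_0$ solve (\ref{res}) with the homogenized operator $\cL_0=-\dv(\wA\nabla)$ in place of $\cL_\e$. For $\lambda=0$ and $h=0$, Gu \cite{Gu} proved that $\|u_\e-u_0\|_2\le C\e\|F\|_2$ in $C^{1,1}$ domains. To pass from steady to time-dependent flows one needs estimates with the correct dependence on $\lambda$, and the nonlinear theory calls for large exponents $q$. Our main result provides both, including the endpoint $q=\infty$.

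\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded $C^1$ domain, and let $A\in\mathrm{VMO}(\R^d)$ satisfy (\ref{ell}) and (\ref{per}). Let $1<q\le\infty$, $F\in L^2_\sigma\cap L^q(\Omega)$ and $h\in L^2(\Omega)\cap L^q(\Omega)$. Then
\begin{equation}\label{main1}
(1+|\lambda|)\|u_\e\|_q\le C\big\{\|F\|_q+(1+|\lambda|)^{1/2}\|h\|_q\big\},
\end{equation}
and for $q<\infty$ the same bound holds for $(1+|\lambda|)^{1/2}\|\nabla u_\e\|_q$. If moreover $\Omega$ is $C^{1,1}$ and $h=0$, then
\begin{equation}\label{main2}
\|u_\e-u_0\|_q\le \frac{C\,\e}{(1+|\lambda|)^{1/2}}\,\|F\|_q.
\end{equation}
The constants depend only on $d,q,\theta,A$ and $\Omega$.
\end{theorem}

The order in (\ref{main2}) is optimal in both parameters; see Remark \ref{sharp} for $q=2$. Let $\cA_\e$ be the Stokes operator defined by (\ref{res}). In a $C^{1,1}$ domain, Theorem \ref{thm1} gives, for $1<q\le\infty$, $t>0$ and $F\in L^2_\sigma\cap L^q$,
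\begin{equation}\label{semi}
\|e^{-t\cA_\e}F\|_q+t\|\partial_te^{-t\cA_\e}F\|_q\le C\|F\|_q,\qquad
\|e^{-t\cA_\e}F-e^{-t\cA_0}F\|_q\le\frac{C\e}{\sqrt t}\|F\|_q .
\end{equation}

We deduce Theorem \ref{thm1} from a result that needs no regularity of $A$. To state it, put
\[
[f]_{s,r}(x)=r^{-d/s}\|f\|_{L^s(\Omega\cap B(x,r))},\qquad \|f\|_{q,s,r}=\big\|[f]_{s,r}\big\|_{L^q(\R^d)}.
\]

\begin{theorem}\label{thm2}
Let $\Omega$ be a bounded Lipschitz domain, and assume only (\ref{ell}). Let $F\in L^2_\sigma$, $h\in L^2(\Omega)$ and $2\le q\le\infty$. Then
\begin{equation}\label{large1}
\ell^{-1}\|u_\e\|_{q,2,\ell}+\|\nabla u_\e\|_{q,2,\ell}\le C\big\{\ell\|F\|_{q,2,\ell}+\|h\|_{q,2,\ell}\big\}.
\end{equation}
If moreover $\Omega$ is $C^{1,1}$, $A$ satisfies (\ref{per}) and $h=0$, then
\begin{equation}\label{large2}
\|u_\e-u_0\|_{q,2,\ell}\le C\e\ell\,\|F\|_{q,2,\ell}.
\end{equation}
The constants depend only on $d,\mu,\omega,\theta$ and $\Omega$.
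\end{theorem}

Estimate (\ref{large1}) reduces the resolvent problem to the steady one. For $2\le m<\infty$, we say that $\cL_\e$ has property $(W_m)$ with constant $K$ if the solutions of (\ref{res}) with $\lambda=0$ and $F=0$ satisfy $\|\nabla u_\e\|_m\le K\|h\|_m$ for all $h\in L^m(\Omega)$.

\begin{theorem}\label{thm3}
Let $\Omega$ be a bounded Lipschitz domain. Assume (\ref{ell}) and $(W_m)$. Then (\ref{main1}) holds for $F\in L^2_\sigma\cap L^q$ and $h\in L^q$ whenever $2\le q\le\infty$ and $\frac1q>\frac1m-\frac1d$. The gradient bound holds for $2\le q\le m$. The constants depend only on $d,\mu,\omega,\theta,q,m,K$ and $\Omega$.
\end{theorem}

Every $A$ has property $(W_m)$ for some $m>2$. Hence, for \emph{arbitrary bounded measurable coefficients} in a Lipschitz domain, (\ref{main1}) holds for $2\le q\le\infty$ if $d=2$, and for $2\le q\le\frac{2d}{d-2}$ if $d\ge3$. For symmetric periodic VMO coefficients in a Lipschitz domain, Xu \cite[Theorem 1.2]{Xu} proved $(W_m)$ uniformly in $\e$ for some $m>\frac{2d}{d-1}$. For such coefficients, (\ref{main1}) with $q=\infty$ is therefore also true in three-dimensional Lipschitz domains.

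Our last theorem concerns the Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu_\e+\cL_\e(u_\e)+u_\e\cdot\nabla u_\e+\nabla p_\e=0,\quad\dv u_\e=0,\quad u_\e|_{\partial\Omega}=0,\quad u_\e|_{t=0}=a .
\end{equation}

\begin{theorem}\label{thm4}
Let $\Omega$ be a bounded $C^{1,1}$ domain, let $A$ be as in Theorem \ref{thm1}, and let $a\in L^2_\sigma\cap L^\infty(\Omega)$. Suppose that the homogenized problem has a mild solution $u_0$ on a bounded interval $(0,T)$ with
\[
M=\sup_{0<t<T}\big\{\|u_0(t)\|_\infty+t^{1/2}\|\nabla u_0(t)\|_s\big\}<\infty\quad\text{for some }s\in(d,\infty).
\]
Then, for all sufficiently small $\e$, (\ref{NS}) has a unique bounded mild solution on $(0,T)$, and
$\|u_\e(t)-u_0(t)\|_\infty\le C\e t^{-1/2}$ for $0<t<T$, with $C$ independent of $\e$ and $t$.
\end{theorem}

Let us compare these results with earlier work. For the steady periodic problem, uniform $W^{1,q}$ and Lipschitz estimates are due to Gu and Shen \cite{GS} and Gu and Xu \cite{GX}. Convergence rates were obtained in \cite{Gu,Xu}, and expansions of Green's functions by Gu and Zhuge \cite{GZ}. For elliptic systems, where there is no pressure, Suslina \cite{Su2} proved the $L^2$ analogue of (\ref{main2}); see \cite{MS,Wang} for the parabolic problem. In that setting the resolvent is localized at scale $\ell$ up to exponentially small errors. This is false for (\ref{res}), because the pressure acts at all distances.

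For the classical Stokes operator ($A=I$), the $L^q$ theory with $q<\infty$ was developed by Giga \cite{Giga} and Farwig and Sohr \cite{FS} in smooth domains, by Shen \cite{Sh1} in Lipschitz domains, and by Geng and Shen \cite{GeS1} in $C^1$ domains. The case $q=\infty$ was settled by Abe and Giga \cite{AG} and Abe, Giga and Hieber \cite{AGH} in smooth domains. Geng and Shen \cite{GeS2} extended it to $C^1$ domains and planar Lipschitz domains. See \cite{BG,Sh2} for further recent work in nonsmooth domains, and \cite{Abe} for bounded solutions of the Navier--Stokes system. We claim no novelty when $A=I$. Continuous coefficients can be handled by freezing them, as in \cite{BP}, but the constants then depend on the modulus of continuity, and thus on $\e$. For bounded measurable coefficients, Tolksdorf \cite{To} proved resolvent estimates for $|\frac1q-\frac12|<\frac1d$ in the whole space $\R^d$. To our knowledge, the conclusions of Theorems \ref{thm1}--\ref{thm4} are new for oscillating or rough coefficients in bounded domains.

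The key step is (\ref{large1}) for $q=\infty$. Let $\zeta$ be a cutoff at scale $L\ell$, with $L$ large. We test the equation with a solenoidal field $\zeta^2u_\e-W$, where $W$ is a gradient outside a boundary layer of width $C\ell$. The term $\lambda u_\e$ does not see gradients. The remaining errors are spread over the whole domain, but their sum over all cubes of side $L\ell$ is $O(L^{-1/2})$, so they can be absorbed. This step uses only the Neumann problem for Laplace's equation. The idea of gaining a small factor from the pressure at a large multiple of $\ell$ comes from \cite{AGH,GeS2}, where it is combined with the $L^q$ theory of the classical Stokes operator. Nonlocal energy inequalities in $\R^d$ appear in \cite{To}. For the convergence rates we adapt the cutoff and duality method of Suslina \cite{Su1} and Gu \cite{Gu}. The dyadic argument for $q=\infty$ is modeled on the Green function estimates of \cite{KLS,GZ}.

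Section 2 collects preliminary facts. We prove (\ref{large1}) in Section 3, and Theorem \ref{thm3} and (\ref{main1}) in Section 4. The rates (\ref{large2}) and (\ref{main2}) are established in Section 5. Section 6 contains the proofs of (\ref{semi}) and Theorem \ref{thm4}.

We write $\delta(x)=\dist(x,\partial\Omega)$, $\Omega_t=\{x\in\Omega:\delta(x)<t\}$ and $f^\e(x)=f(x/\e)$, and we sum over repeated indices. Functions in $H^1_0(\Omega)$ are extended by zero. The constants $C,c>0$ never depend on $\e$ or $\lambda$.

\section{Preliminaries}

\subsection{Local averages}

If $Q$ runs over a grid of cubes of side $r$, then
\begin{equation}\label{grid}
\|f\|_{q,s,r}\approx r^{\frac dq-\frac ds}\Big(\sum_Q\|f\|^q_{L^s(\Omega\cap Q)}\Big)^{1/q},
\end{equation}
with a supremum when $q=\infty$. Thus multiplying $r$ by a constant gives an equivalent norm. The norms $\|\cdot\|_{q,2,r}$ and $\|\cdot\|_{q',2,r}$ are dual up to constants, and the Riesz--Thorin theorem applies to them. Also, $\|f\|_{q,q,r}\approx\|f\|_q$, and $\|f\|_{q,s,r}\le C\|f\|_q$ for $s\le q$.

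Let $\Omega$ be a bounded Lipschitz domain. There is $r_0>0$ such that, for $x\in\Omega$ and $r\le r_0$, one can find a domain $D(x,r)$ with
\[
\Omega\cap B(x,r)\subset D(x,r)\subset\Omega\cap B(x,Cr)
\]
that is star-shaped with respect to a ball of radius $cr$. On $D=D(x,r)$, and on $D=\Omega$, Bogovskii's operator $\mathcal B_D$ sends $g\in L^s(D)$ with mean zero to a field in $W^{1,s}_0(D)$ with divergence $g$. It satisfies $\|\nabla\mathcal B_Dg\|_{L^s(D)}\le C\|g\|_{L^s(D)}$ for $1<s<\infty$ \cite{Galdi}. We will also use
\begin{equation}\label{vol}
|\{y\in B(x,R):\delta(y)<t\}|\le CtR^{d-1}\qquad(t,R>0),
\end{equation}
and the following trace inequality, obtained by integrating along segments transversal to $\partial\Omega$:
\begin{equation}\label{trace}
\|1_{\Omega_t}f\|_{q,s,r}\le C(t/r)^{1/s}\big\||f|+r|\nabla f|\big\|_{q,s,r}\qquad(0<r\le1,\ s<\infty).
\end{equation}
The constants in this subsection and the next do not change when $\Omega$ and all lengths are dilated.

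\subsection{The Neumann problem for Laplace's equation}

\begin{lemma}\label{decay}
There is $\gamma>0$, depending only on $\Omega$, with the following property. If $x_0\in\Omega$, $H\in L^2(\Omega)$ vanishes outside $B(x_0,r)$, and $\nabla\psi=(I-\PP)H$, then for $R\ge r$,
\[
\|\nabla\psi\|_{L^2(\Omega\setminus B(x_0,R))}\le C(r/R)^{\frac d2-1+\gamma}\|H\|_2.
\]
\end{lemma}

\begin{proof}
We may assume $R\le\diam\Omega$. Let $H'\in L^2(\Omega)$ vanish in $B(x_0,R)$, and let $\nabla\psi'=(I-\PP)H'$. Then $\psi'$ is harmonic in $\Omega\cap B(x_0,R)$, with zero Neumann data on $\partial\Omega\cap B(x_0,R)$. After flattening the boundary and reflecting, the De Giorgi--Nash theorem and Caccioppoli's inequality give
\[
\|\nabla\psi'\|_{L^2(\Omega\cap B(x_0,r))}\le C(r/R)^{\frac d2-1+\gamma}\|\nabla\psi'\|_2 .
\]
Since $\|\nabla\psi'\|_2\le\|H'\|_2$ and $\int\nabla\psi\cdot H'=\int H\cdot\nabla\psi'$, the lemma follows by duality.
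\end{proof}

The next lemma is a Rellich estimate. Its proof uses inner variations, in the spirit of Savar\'e \cite{Sa}. For $E\subset\Omega$ let $E^R=\{x\in\Omega:\dist(x,E)<R\}$.

\begin{lemma}\label{rellich}
Let $\psi\in H^1(\Omega)$ and $g\in L^2(\Omega)$ satisfy
\begin{equation}\label{neu}
\int_\Omega\nabla\psi\cdot\nabla\phi=-\int_\Omega g\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Then, for measurable $E\subset\Omega$, $t>0$ and $0<R\le\diam\Omega$,
\[
\|\nabla\psi\|_{L^2(E\cap\Omega_t)}\le C(t/R)^{1/2}\big\||\nabla\psi|+R|g|\big\|_{L^2(E^R)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ and $g$ are real. Let $r=cR$ with $c$ small. We may also assume that $t/r$ is small, since otherwise the estimate is trivial. By a covering argument it suffices to prove, for $x\in\partial\Omega$,
\begin{equation}\label{rel}
\int_{\Omega_t\cap B(x,r)}|\nabla\psi|^2\le \frac{Ct}r\int_{\Omega\cap B(x,3r)}\big(|\nabla\psi|^2+r^2g^2\big).
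\end{equation}
Choose coordinates in which $\Omega$ lies above a Lipschitz graph in $B(x,4r)$. Take $\eta\in C_0^\infty(B(x,3r))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,2r)$ and $|\nabla\eta|\le C/r$. Set $X(y)=y+C_1t\,\eta(y)e_d$. This is a diffeomorphism with $|\nabla X-I|\le Ct/r$ and $X(\Omega)\subset\Omega$. If $C_1$ is large enough in terms of the Lipschitz constant, then $\Omega_t\cap B(x,r)\subset\Omega\setminus X(\Omega)$. We have
\[
\int_\Omega|\nabla(\psi\circ X)|^2\le\int_{X(\Omega)}|\nabla\psi|^2+\frac{Ct}r\int_{\Omega\cap B(x,3r)}|\nabla\psi|^2 .
\]
Moreover, $\psi\circ X-\psi$ is supported in $B(x,3r)$ and has $L^2$ norm at most $Ct\|\nabla\psi\|_{L^2(\Omega\cap B(x,3r))}$. By (\ref{neu}), $\psi$ minimizes $\int_\Omega(\frac12|\nabla\phi|^2+g\phi)$ over $H^1(\Omega)$. Comparison with $\phi=\psi\circ X$ gives (\ref{rel}).
\end{proof}

\subsection{Stokes systems and their homogenization}

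Let $V=\{u\in H^1_0(\Omega;\mathbb C^d):\dv u=0\}$. The solution of (\ref{res}) with data $(F,h)$ in $L^2(\Omega)$ is the element $u_\e\in V$ such that
\begin{equation}\label{weak}
\int_\Omega\big(\lambda u_\e\cdot v+A^\e\nabla u_\e\cdot\nabla v\big)=\int_\Omega\big(F\cdot v-h\cdot\nabla v\big)\qquad\text{for all }v\in V.
\end{equation}
Adding a gradient, in particular a constant, to $F$ does not change $u_\e$. Since $\theta+\omega<\pi$,
\begin{equation}\label{sector}
|\lambda b+z|\ge c(|\lambda|b+|z|)\qquad\text{if }b\ge0\text{ and }|\arg z|\le\omega .
\end{equation}
By the Lax--Milgram theorem and Poincar\'e's inequality, the solution exists, is unique, and satisfies
\begin{equation}\label{energy}
\ell^{-1}\|u_\e\|_2+\|\nabla u_\e\|_2\le C\{\ell\|F\|_2+\|h\|_2\}.
\end{equation}
The adjoint problem is (\ref{res}) with the transpose $A^*$ and the same $\lambda$. If $v$ solves it with data $(F',h')$, then
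\begin{equation}\label{dual}
\int_\Omega(F'\cdot u_\e-h'\cdot\nabla u_\e)=\int_\Omega(F\cdot v-h\cdot\nabla v).
\end{equation}

We will use the following known results. In (i) and (iv), $u\in V$ is a solution with $\lambda=0$, $x\in\R^d$ and $0<r\le1$.

\begin{enumerate}
\item[(i)] If $\Omega$ is Lipschitz and $A$ satisfies (\ref{ell}), then Caccioppoli's inequality holds \cite{GM,GZ}:
$[\nabla u]_{2,r}(x)\le C\{r^{-1}[u]_{2,2r}+r[F]_{2,2r}+[h]_{2,2r}\}(x)$.
\item[(ii)] Under the same assumptions, $(W_m)$ holds with $m>2$ and $K$ depending only on $d,\mu,\Omega$. This is Meyers' estimate, which follows from (i) and Gehring's lemma \cite{GM}.
\item[(iii)] If $\Omega$ is $C^1$ and $A\in\mathrm{VMO}$ satisfies (\ref{ell}) and (\ref{per}), then $(W_m)$ holds for every $m<\infty$, with $K$ independent of $\e$ \cite[Theorem 1.4]{GS}. This includes constant $A$.
\item[(iv)] If $\Omega$ is $C^{1,1}$, $A$ is constant, $h=0$ and $2\le s<\infty$, then the classical $W^{2,s}$ estimate holds \cite{ADN,GM}:
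$[\nabla^2u]_{s,r}(x)\le C\{r^{-1}[\nabla u]_{2,2r}+[F]_{s,2r}\}(x)$.
\item[(v)] If $\Omega$ is $C^1$, then $\PP$ is bounded on $L^q(\Omega)$ for $1<q<\infty$ \cite{SS}.
\end{enumerate}

Now let $A$ be periodic, $Y=[0,1)^d$, and let $\{e_J\}$ be the standard basis of $\R^{d\times d}$. The correctors $(\chi_J,\pi_J)$ are periodic, have mean zero, and solve
\[
-\dv\big(A(e_J+\nabla\chi_J)\big)+\nabla\pi_J=0,\qquad\dv\chi_J=0 .
\]
The homogenized matrix is given by $\wA e_J=\int_YA(e_J+\nabla\chi_J)$; see \cite{GS,Gu}. It is elliptic, and $\widehat{A^*}=(\wA)^*$. It admits the same angle $\omega$, because $\wA\xi\cdot\bar\xi$ is the mean of $A\xi'\cdot\overline{\xi'}$ with $\xi'=\xi+\xi_J\nabla\chi_J$. Put
\[
\sigma_J=A(e_J+\nabla\chi_J)-\pi_JI-\wA e_J .
\]
A periodic, divergence-free field $b$ with mean zero can be written as $b_i=\partial_kB_{ki}$, where $B_{ki}=\Delta^{-1}(\partial_kb_i-\partial_ib_k)$ is antisymmetric. Applying this to $\chi_J$ and to the rows of $\sigma_J$, we obtain periodic $\Xi\in H^2(Y)$ and $\Phi\in H^1(Y)$ with
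\begin{equation}\label{pot}
\chi_J^\alpha=\partial_k\Xi^\alpha_{J,k},\quad \Xi^\alpha_{J,k}=-\Xi^k_{J,\alpha},\qquad
\sigma^\alpha_{J,i}=\partial_k\Phi^\alpha_{J,ki},\quad\Phi^\alpha_{J,ki}=-\Phi^\alpha_{J,ik}.
\end{equation}
Let $\Theta=1+|\Xi|+|\nabla\Xi|+|\Phi|$. Then $\|\Theta\|_{L^2(Y)}+\|\nabla\chi\|_{L^2(Y)}\le C(d,\mu)$. If $A\in\mathrm{VMO}$, interior estimates \cite{GS} give $\nabla\chi,\pi\in L^s(Y)$ for all $s<\infty$, and then $\Theta$ is bounded by Sobolev embedding.

\section{Resolvent estimates for local averages}

Periodicity plays no role in this section or in the proof of Theorem \ref{thm3}, so we write $A$ and $u$ for $A^\e$ and $u_\e$.

If $|\lambda|$ is bounded by a fixed constant, all norms $\|\cdot\|_{q,2,\ell}$ are equivalent to $\|\cdot\|_2$, and (\ref{large1}) follows from (\ref{energy}). For large $|\lambda|$ we dilate by $|\lambda|^{1/2}$. We may thus assume that
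\[
|\lambda|=1,\qquad r_0\ge1,\qquad\diam\Omega\ge L,
\]
where $L$ is a large power of $2$ to be chosen, and we must prove (\ref{large1}) with $1$ in place of $\ell$. Until $L$ is chosen, the constants depend neither on $L$ nor on the dilation factor.

Fix a maximal $\frac12$-separated set $\{x_k\}\subset\Omega$ and functions $\eta_k\in C_0^\infty(B(x_k,1))$ with $\sum_k\eta_k=1$ on $\Omega$ and $|\eta_k|+|\nabla\eta_k|\le C$. Put $D_k=D(x_k,1)$ and $\mathcal B_k=\mathcal B_{D_k}$. The sets $D_k$ have bounded overlap.

\begin{lemma}\label{key}
Let $L$ be sufficiently large, $x_0\in\Omega$ and $u\in V$. Let $\zeta\in C_0^\infty(B(x_0,2L))$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le2/L$. Then there exist $W\in H^1_0(\Omega)$ and $\psi\in H^1(\Omega)$ such that $\zeta^2u-W\in V$ and
\begin{equation}\label{keyest}
\sum_Q\big\||W-\nabla\psi|+|\nabla W|\big\|_{L^2(\Omega\cap Q)}\le CL^{-1/2}\|u\|_{L^2(B(x_0,2L))},
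\end{equation}
where $Q$ runs over a grid of cubes of side $L$.
\end{lemma}

\begin{proof}
We may assume $\|u\|_{L^2(B(x_0,2L))}=1$. Let $\nabla\psi=(I-\PP)(\zeta^2u)$. Then (\ref{neu}) holds with $g=2\zeta\nabla\zeta\cdot u$. This function is supported in $B(x_0,2L)$, and $\|g\|_2\le C/L$. The function
\[
g_k=\dv(\eta_k\nabla\psi)=\nabla\eta_k\cdot\nabla\psi+\eta_kg
\]
vanishes outside $D_k$, and it has integral zero by (\ref{neu}) with $\phi=\eta_k$. Define
\[
W=\sum_{\delta(x_k)\ge2}\eta_k\nabla\psi+\sum_{\delta(x_k)<2}\mathcal B_kg_k .
\]
By interior $H^2$ regularity, $W\in H^1_0(\Omega)$. Also $\dv W=\sum_kg_k=g$, so $\zeta^2u-W\in V$.

Write $Z=|W-\nabla\psi|+|\nabla W|$. Outside a boundary layer of width $C$ we have $W=\nabla\psi$, and so $Z=|\nabla^2\psi|$. The interior $H^2$ estimate and the bound for $\mathcal B_k$ therefore give a constant $t_0$ such that, for $x\in\Omega$,
\begin{equation}\label{Zloc}
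\begin{aligned}
\|Z\|_{L^2(B(x,t/8))}&\le C\big\|t^{-1}|\nabla\psi|+|g|\big\|_{L^2(B(x,t/4))}&&\text{if }t_0\le t\le1+\delta(x),\\
\|Z\|_{L^2(\Omega\cap B(x,1))}&\le C\big\||\nabla\psi|+|g|\big\|_{L^2(\Omega\cap B(x,t_0))}&&\text{in all cases.}
\end{aligned}
\end{equation}
We assume $L\ge t_0$.

Next we decompose $\Omega$ according to the distances to $x_0$ and to $\partial\Omega$. Let $R_j=2^jL$, and let
\[
U_0=\Omega\cap B(x_0,8L),\qquad U_j=\{x\in\Omega:4R_j\le|x-x_0|<8R_j\}\quad(j\ge1).
\]
Only the indices with $R_j\le\diam\Omega$ matter. For $j\ge1$ the neighborhood $U_j^{2R_j}$ misses $B(x_0,2R_j)$, so $g$ vanishes there. By Lemma \ref{decay}, for all $j\ge0$,
\begin{equation}\label{Nj}
N_j:=\big\||\nabla\psi|+R_j|g|\big\|_{L^2(U_j^{2R_j})}\le C2^{-j(\frac d2-1+\gamma)}.
\end{equation}
For $t=1,2,4,\dots,R_j/2$ let $S_{j,t}=\{x\in U_j:t\le1+\delta(x)<2t\}$. For $t=R_j$ let $S_{j,t}=\{x\in U_j:1+\delta(x)\ge R_j\}$. These sets partition $\Omega$.

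Cover $S_{j,t}$ with bounded overlap by balls as in (\ref{Zloc}), using the first line if $t\ge t_0$ and the second otherwise. The enlarged balls, intersected with $\Omega$, lie in $U_j^{R_j}$. If $t<R_j$ they also lie in $\Omega_{Ct}$, and we apply Lemma \ref{rellich} with $E=U_j^{R_j}$ and $R=R_j$. In all cases we obtain
\[
\|Z\|_{L^2(S_{j,t})}\le Ct^{-1}(t/R_j)^{1/2}N_j+CR_j^{-1}N_j\le C(tR_j)^{-1/2}N_j .
\]
At most $C2^{j(d-1)}(1+t/L)$ cubes $Q$ meet $S_{j,t}$. This follows from (\ref{vol}) if $t<R_j$, and is clear if $t=R_j$. By the Cauchy--Schwarz inequality and (\ref{Nj}),
\[
\begin{aligned}
\sum_Q\|Z\|_{L^2(S_{j,t}\cap Q)}&\le C\,2^{\frac{j(d-1)}2}\Big(1+\frac tL\Big)^{1/2}(t\,2^jL)^{-1/2}\,2^{-j(\frac d2-1+\gamma)}\\
&\le CL^{-1/2}\,2^{-j\gamma}\big(t^{-1/2}+L^{-1/2}\big).
\end{aligned}
\]
There are $1+j+\log_2L$ values of $t$, so the sum over $t$ is at most $CL^{-1/2}2^{-j\gamma}(1+j)$. Summing over $j$ gives (\ref{keyest}).
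\end{proof}

\begin{proof}[\textbf{Proof of estimate (\ref{large1})}]
Suppose first that $F=0$. Define
\[
\mathcal U=\sup_{x\in\Omega}\big\||u|+|\nabla u|\big\|_{L^2(B(x,L))},\qquad \mathcal H=\sup_{x\in\Omega}\|h\|_{L^2(\Omega\cap B(x,L))}.
\]
Both are finite. Fix $x_0\in\Omega$, and take $\zeta$ as in Lemma \ref{key} with $\zeta=1$ on $B(x_0,L)$. We use the complex conjugate of $\zeta^2u-W$ as a test function in (\ref{weak}). Since $\int u\cdot\nabla\bar\psi=0$,
\[
\begin{aligned}
\lambda\int\zeta^2|u|^2+\int\zeta^2A\nabla u\cdot\nabla\bar u
={}&-2\int\zeta A\nabla u\cdot(\bar u\otimes\nabla\zeta)-\int h\cdot\nabla(\zeta^2\bar u)\\
&+\lambda\int u\cdot\overline{(W-\nabla\psi)}+\int(A\nabla u+h)\cdot\nabla\overline W .
\end{aligned}
\]
The first two terms on the right are bounded by $CL^{-1}\mathcal U^2+C\mathcal H\mathcal U$. We split the last two over the cubes $Q$. By (\ref{keyest}), they are bounded by $C(\mathcal U+\mathcal H)L^{-1/2}\mathcal U$. We apply (\ref{sector}) on the left and take the supremum over $x_0$, which gives
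\[
\mathcal U^2\le CL^{-1/2}\mathcal U^2+C\mathcal H\mathcal U .
\]
Now fix $L$ so large that the first term on the right is absorbed. Then $\mathcal U\le C\mathcal H$, which is (\ref{large1}) for $q=\infty$. The case $q=2$ is (\ref{energy}). Interpolation of the linear map $h\mapsto(u,\nabla u)$ gives the other exponents.

Now let $F\in L^2_\sigma$. Since $\int F\cdot\nabla\eta_k=0$, we may set
\[
W_k=\mathcal B_k(F\cdot\nabla\eta_k),\qquad F_k=\eta_kF-W_k .
\]
Then $F_k\in L^2_\sigma$, and $F_k$ vanishes outside $D_k$. Testing with linear functions shows that $\int F_k=0$. Applying $\mathcal B_k$ to each component, we find $F_k=\dv H_k$ with $H_k\in H^1_0(D_k)$, and
\[
\|W_k\|_{H^1}+\|H_k\|_{L^2}\le C\|F\|_{L^2(D_k)}.
\]
Let $W=\sum_kW_k$ and $H=\sum_kH_k$. Then $W\in V$, because $\sum_k\nabla\eta_k=0$, and $F=W+\dv H$. The $\|\cdot\|_{q,2,1}$ norms of $W$, $\nabla W$ and $H$ are at most $C\|F\|_{q,2,1}$. The field $u-\lambda^{-1}W\in V$ is the solution with data $(0,\,h+H+\lambda^{-1}A\nabla W)$, and the first case applies to it.
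\end{proof}

We return to the original scale. Applying (\ref{large1}) to the adjoint problem with data $(0,h')$ and using (\ref{dual}), we obtain
\begin{equation}\label{small}
\|\nabla u\|_{q,2,\ell}\le C\big\{\ell\|F\|_{q,2,\ell}+\|h\|_{q,2,\ell}\big\}\qquad\text{for }1\le q\le2 .
\end{equation}
Here $F\in L^2(\Omega)$ need not be solenoidal.

\section{Resolvent estimates in $L^q$}

Below the scale $\ell$, the term $\lambda u$ is a harmless perturbation of the steady system.

\begin{lemma}\label{local}
Let $\Omega$ be Lipschitz, and assume (\ref{ell}) and $(W_m)$. Let $u$ be the solution with arbitrary data $(F,h)$ in $L^2(\Omega)$. Then for $2\le s\le m$, $0<r\le\ell$ and $x\in\R^d$,
\begin{equation}\label{locest}
[\nabla u]_{s,r}(x)\le C\big\{[\nabla u]_{2,2r}+r[F]_{s,2r}+[h]_{s,2r}\big\}(x).
\end{equation}
\end{lemma}

\begin{proof}
By interpolation, $(W_b)$ holds for $2\le b\le m$. Using $\mathcal B_\Omega$, we see that any $z\in H^1_0(\Omega)$ solving $-\dv(A\nabla z)+\nabla\tau=\dv H$ in $\Omega$, with $\tau\in L^2(\Omega)$, satisfies
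\begin{equation}\label{Wb}
\|\nabla z\|_b\le C\{\|H\|_b+\|\dv z\|_b\}.
\end{equation}
This estimate is invariant under dilations.

Let $2\le a<b\le s$ and $\frac1a-\frac1b<\frac1d$. We claim that, for $x\in\Omega$ and $r\le c\ell$,
\begin{equation}\label{step}
[\nabla u]_{b,r}(x)\le C\big\{[\nabla u]_{a,Cr}+r[F]_{s,Cr}+[h]_{s,Cr}\big\}(x).
\end{equation}
Finitely many applications of (\ref{step}), followed by a covering by smaller balls, give (\ref{locest}).

To prove the claim, dilate so that $r=1$; then $|\lambda|\le1$. Let $N$ denote the expression in braces, and let $D=D(x,2)$. Let $\bar c$ be the mean of $u$ on $B(x,2)$ if $\delta(x)\ge2$, and $\bar c=0$ otherwise. The Sobolev--Poincar\'e inequality gives $\|u-\bar c\|_{L^b(D)}\le CN$. After adding an affine function to the pressure, we have
\[
-\dv(A\nabla u+h-\tau I)=F-\lambda(u-\bar c),\qquad\int_D\tau=0 .
\]
Testing with the fields $\mathcal B_Dg$ shows that $\|\tau\|_{L^a(D)}\le CN$.

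Take $\zeta\in C_0^\infty(B(x,2))$ with $\zeta=1$ on $B(x,1)$. Then $z=\zeta(u-\bar c)\in H^1_0(\Omega)$ satisfies $\dv z=(u-\bar c)\cdot\nabla\zeta$ and
\[
-\dv(A\nabla z)+\nabla(\zeta\tau)=F_1+\dv\big(\zeta h-A((u-\bar c)\otimes\nabla\zeta)\big),
\]
where $F_1=\zeta(F-\lambda(u-\bar c))-(A\nabla u+h-\tau I)\nabla\zeta$. The function $F_1$ is supported in $B(x,2)$, and $\|F_1\|_a\le CN$. Write $F_1=\dv(\nabla\Gamma*F_1)$, where $\Gamma$ is the fundamental solution of $\Delta$. Since $\frac1a-\frac1b<\frac1d$ and $b>2\ge\frac d{d-1}$, we have $\|\nabla\Gamma*F_1\|_{L^b(\R^d)}\le CN$. Now (\ref{Wb}) yields (\ref{step}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $2\le q\le\infty$ and $2\le s\le m$, and let $2\le b\le\infty$ satisfy $\frac1b>\frac1s-\frac1d$. Sobolev's inequality gives $[u]_{b,\ell}\le C\{[u]_{2,\ell}+\ell[\nabla u]_{s,\ell}\}$. Combining this with (\ref{locest}) and (\ref{large1}), we obtain, for $F\in L^2_\sigma$,
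\begin{equation}\label{mixed}
\ell^{-1}\|u\|_{q,b,\ell}+\|\nabla u\|_{q,s,\ell}\le C\big\{\ell\|F\|_{q,s,\ell}+\|h\|_{q,s,\ell}\big\}.
\end{equation}
The theorem is the case $s=\min(q,m)$, $b=q$.
\end{proof}

\begin{proof}[\textbf{Proof of estimate (\ref{main1})}]
For $q\ge2$, estimate (\ref{main1}) and the gradient bound follow from Theorem \ref{thm3} and fact (iii). Let $1<q<2$. By (v), the solution $v$ of the adjoint problem with data $(F',h')$ in $L^{q'}(\Omega)$ satisfies
\[
\ell^{-1}\|v\|_{q'}+\|\nabla v\|_{q'}\le C\{\ell\|\PP F'\|_{q'}+\|h'\|_{q'}\}\le C\{\ell\|F'\|_{q'}+\|h'\|_{q'}\}.
\]
Both bounds for $u_\e$ now follow from (\ref{dual}).
\end{proof}

\section{Convergence rates for the resolvent}

In this section $\Omega$ is $C^{1,1}$ and $A$ satisfies (\ref{ell}) and (\ref{per}). Let $u_\e$ and $u_0$ be the solutions with data $(F,0)$, where $F\in L^2(\Omega)$ is arbitrary for the moment. Put
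\[
G=|\nabla^2u_0|+\ell^{-1}|\nabla u_0| .
\]
We apply (iv) with $r=\ell/2$ and right-hand side $F-\lambda(u_0-\bar c)$, where $\bar c$ is the mean of $u_0$ on $B(x,\ell)$. Poincar\'e's inequality and Lemma \ref{local} then give
\begin{equation}\label{G}
[G]_{s,\ell/2}(x)\le C\Big\{\ell^{-1}[\nabla u_0]_{2,2\ell}(x)+\inf_{c'\in\mathbb C^d}[F-c']_{s,2\ell}(x)\Big\},\qquad2\le s<\infty .
\end{equation}
The infimum is allowed because $u_0$ does not change when a constant is added to $F$.

\begin{lemma}\label{twoscale}
Let $\e\le\ell$. There exist $\varphi\in V$ and $h_1,h_2\in L^2(\Omega)$, with $h_2=0$ outside $\Omega_{4\e}$, such that $w=u_\e-u_0-\varphi$ solves (\ref{res}) with data $(0,h_1+h_2)$. For $1\le q\le\infty$ and $s=2$,
\begin{align}
\|h_1\|_{q,s,\ell}+\ell^{-1}\|\varphi\|_{q,s,\ell}&\le C\e\|G\|_{q,s,\ell},\label{h1}\\
\|h_2\|_{q,s,\ell}&\le C(\e/\ell)^{1/s}\,\ell\,\|G\|_{q,s,\ell},\label{h2}\\
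\big\|1_{\Omega_{4\e}}(|\nabla u_0|+|\nabla\varphi|)\big\|_{q,2,\ell}&\le C(\e/\ell)^{1/2}\,\ell\,\|G\|_{q,2,\ell}.\label{h3}
\end{align}
If $A\in\mathrm{VMO}$, then (\ref{h1}) and (\ref{h2}) hold for all $2\le s<\infty$, and for $s>d$,
\begin{equation}\label{h4}
\|h_2\|_\infty+\e^{-1}\|\varphi\|_\infty\le C\ell\|G\|_{\infty,s,\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\e$ be a standard mollifier supported in $B(0,\e)$, and set
\[
\Psi=\rho_\e*\big(1_{\Omega\setminus\Omega_{2\e}}\nabla u_0\big),\qquad
\varphi=\e^2\dv(\Psi_J\Xi_J^\e)=\e\Psi_J\chi_J^\e+\e^2\,\Xi_J^\e\nabla\Psi_J .
\]
The field $\varphi$ has compact support in $\Omega$, and it is divergence free because $\Xi_J$ is antisymmetric. Moreover,
\[
\nabla\varphi=\Psi_J(\nabla\chi_J)^\e+\mathcal R,\qquad|\mathcal R|\le C\Theta^\e\big(\e|\nabla\Psi|+\e^2|\nabla^2\Psi|\big).
\]
Let $v\in V$. Since $I\cdot\nabla v=0$, the terms containing $\pi_J$ drop out, and
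\[
\int\big(\lambda w\cdot v+A^\e\nabla w\cdot\nabla v\big)
=\int\big\{(\wA-A^\e)(\nabla u_0-\Psi)-A^\e\mathcal R-\Psi_J\sigma_J^\e\big\}\cdot\nabla v-\lambda\int\varphi\cdot v .
\]
By (\ref{pot}) and integration by parts,
\begin{equation}\label{parts}
\int\Psi_J\sigma_J^\e\cdot\nabla v=-\e\int(\Phi^\alpha_{J,ki})^\e\,\partial_k\Psi_J\,\partial_iv^\alpha,\qquad
\int\varphi\cdot v=-\e^2\int\Psi_J\Xi_J^\e\cdot\nabla v .
\end{equation}
Thus $w$ solves (\ref{res}) with data $(0,h)$, where
\[
|h|\le C|\nabla u_0-\Psi|+C\Theta^\e\big(\e|\nabla\Psi|+\e^2|\nabla^2\Psi|+\e^2|\lambda||\Psi|\big).
\]

Let $h_2=1_{\Omega_{4\e}}h$ and $h_1=h-h_2$. We have $|\Psi|+\e|\nabla\Psi|+\e^2|\nabla^2\Psi|\le C[\nabla u_0]_{1,\e}$ everywhere. Where $\delta>3\e$, we also have $\Psi=\rho_\e*\nabla u_0$ and $|\nabla\Psi|+\e|\nabla^2\Psi|\le C[\nabla^2u_0]_{1,\e}$. Since $\e^2|\lambda|\le\e/\ell\le1$, it follows that
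\[
\begin{gathered}
|h_1|\le C1_{\Omega\setminus\Omega_{4\e}}|\nabla u_0-\rho_\e*\nabla u_0|+C\e\,\Theta^\e[G]_{1,\e},\qquad
|\varphi|\le C\e\,\Theta^\e[\nabla u_0]_{1,\e},\\
|h_2|\le C1_{\Omega_{4\e}}\big(|\nabla u_0|+\Theta^\e[\nabla u_0]_{1,\e}\big),\qquad
|\nabla\varphi|\le C(\Theta+|\nabla\chi|)^\e[\nabla u_0]_{1,\e}.
\end{gathered}
\]
For a periodic function $b$ and a set $E\subset\Omega$, Jensen's inequality and Fubini's theorem give
\[
\big\|b^\e[f]_{1,\e}\big\|_{L^s(E)}\le C\|b\|_{L^s(Y)}\|f\|_{L^s(E^\e)} .
\]
If $E\subset\Omega\setminus\Omega_{4\e}$, then also $\|\nabla u_0-\rho_\e*\nabla u_0\|_{L^s(E)}\le C\e\|\nabla^2u_0\|_{L^s(E^\e)}$. We apply these inequalities on balls of radius $\ell$, and use (\ref{trace}) with $t=5\e$ for the terms supported near the boundary. This gives (\ref{h1})--(\ref{h3}).

If $A\in\mathrm{VMO}$, then $\Theta$ is bounded, so the argument applies for every $s$. Estimate (\ref{h4}) follows from Sobolev's inequality $\|\nabla u_0\|_\infty\le C\ell\|G\|_{\infty,s,\ell}$.
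\end{proof}

The next lemma says that the energy does not concentrate near the boundary. We need it at all scales between $\e$ and $\ell$.

\begin{lemma}\label{layer}
For $\e\le r\le\ell$ and $1\le q\le2$,
\[
\|1_{\Omega_{4\e}}\nabla u_\e\|_{q,2,r}\le C(\e/r)^{1/2}\big\{\|\nabla u_\e\|_{q,2,r}+r\|F\|_{q,2,r}\big\}.
\]
\end{lemma}

\begin{proof}
Let $\lambda'=r^{-2}-1\in\Sigma$, so that the length associated with $\lambda'$ is $r$. Then $u_\e$ is the solution with parameter $\lambda'$ and data $(F',0)$, where $F'=F+(\lambda'-\lambda)u_\e$. Let $u_0'$ be the corresponding homogenized solution, and let $G'=|\nabla^2u_0'|+r^{-1}|\nabla u_0'|$.

The difference $u_0'-u_\e$ solves the homogenized problem with parameter $\lambda'$ and data $(0,(\wA-A^\e)\nabla u_\e)$. By (\ref{small}), $\|\nabla u_0'\|_{q,2,r}\le C\|\nabla u_\e\|_{q,2,r}$. Since $|\lambda'-\lambda|\le2r^{-2}$, Poincar\'e's inequality gives
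\[
\inf_{c'}[F'-c']_{2,2r}\le[F]_{2,2r}+Cr^{-1}[\nabla u_\e]_{2,2r}.
\]
Hence (\ref{G}) yields $r\|G'\|_{q,2,r}\le C\{\|\nabla u_\e\|_{q,2,r}+r\|F\|_{q,2,r}\}$.

Now write $u_\e=w+u_0'+\varphi$ as in Lemma \ref{twoscale}, with $\lambda'$ in place of $\lambda$. By (\ref{small}), (\ref{h1}) and (\ref{h2}), $\|\nabla w\|_{q,2,r}\le C(\e/r)^{1/2}r\|G'\|_{q,2,r}$. The other two terms are controlled by (\ref{h3}).
\end{proof}

\begin{lemma}\label{thin}
Let $\e\le\ell$ and $2\le q\le\infty$. Let $z$ solve (\ref{res}) with data $(0,h)$, where $h=0$ outside $\Omega_{4\e}$. Then
\begin{equation}\label{thin1}
\|z\|_{q,2,\ell}\le C(\e\ell)^{1/2}\|h\|_{q,2,\ell}.
\end{equation}
If $A\in\mathrm{VMO}$, then also
\begin{equation}\label{thin2}
\|z\|_q\le C\e^{1-\frac1q}\ell^{\frac1q}\|h\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ solve the adjoint problem with data $(f,0)$, so that $\int z\cdot f=-\int h\cdot\nabla v$. By Lemma \ref{layer} with $r=\ell$ and (\ref{small}),
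\[
\|1_{\Omega_{4\e}}\nabla v\|_{q',2,\ell}\le C(\e\ell)^{1/2}\|f\|_{q',2,\ell}.
\]
This proves (\ref{thin1}), and with it (\ref{thin2}) for $q=2$. By interpolation, it remains to show that $\|z\|_\infty\le C\e$ when $\|h\|_\infty\le1$.

Note that solutions with data $(0,H)$ and bounded $H$ are continuous, by Lemma \ref{local} and (iii). Suppose $\tilde z$ is such a solution, $x\in\Omega$, and $H=0$ in $B(x,R)$ with $R\le\ell$. Apply (i) with right-hand side $-\lambda\tilde z$, and then Lemma \ref{local}. This gives $[\nabla\tilde z]_{2d,R/4}(x)\le CR^{-1}[\tilde z]_{2,R}(x)$. Since $\tilde z=0$ on $\partial\Omega$, Morrey's inequality yields
\begin{equation}\label{holder}
|\tilde z(x)|\le C\min\big\{1,(\delta(x)/R)^{1/2}\big\}\,[\tilde z]_{2,R}(x).
\end{equation}

Fix $x\in\Omega$. Let $R_j=2^{-j}\ell$, and choose $n\ge0$ with $\e\le R_n<2\e$. Split $h=\sum_{j=0}^{n+1}h^{(j)}$ as follows. The piece $h^{(0)}$ is the restriction of $h$ to the complement of $B(x,\ell)$. For $1\le j\le n$, $h^{(j)}$ is the restriction to $B(x,2R_j)\setminus B(x,R_j)$. The last piece is the restriction to $B(x,R_n)$. Let $z^{(j)}$ be the corresponding solutions.

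By (\ref{vol}), $\|h^{(0)}\|_{\infty,2,\ell}\le C(\e/\ell)^{1/2}$. So (\ref{thin1}) and (\ref{holder}) give $|z^{(0)}(x)|\le C\e$.

Next let $1\le j\le n$ and $R=R_j$. Then $h^{(j)}=0$ unless $\delta(x)\le6R$, which we assume. Take $f$ supported in $B(x,R)$ with $\|f\|_2=1$, and let $v$ be as above. Since $v$ vanishes outside $\Omega$, Poincar\'e's inequality gives $\|v\|_{L^2(B(x,R))}\le CR\|\nabla v\|_2$. Testing the equation for $v$ with $\bar v$ and using (\ref{sector}), we get $\|\nabla v\|_2\le CR$. Lemma \ref{layer} with $q=2$ and $r=R$ then gives $\|\nabla v\|_{L^2(\Omega_{4\e})}\le C(\e R)^{1/2}$. On the other hand, $\|h^{(j)}\|_2\le C(\e R^{d-1})^{1/2}$ by (\ref{vol}). By duality, $[z^{(j)}]_{2,R}(x)\le C\e$. It follows from (\ref{holder}) that
\[
\sum_{j=1}^n|z^{(j)}(x)|\le C\e\sum_{R_j\ge\delta(x)/6}\Big(\frac{\delta(x)}{R_j}\Big)^{1/2}\le C\e .
\]

Finally, $h^{(n+1)}=0$ unless $\delta(x)\le6\e$. By (\ref{energy}), $\|\nabla z^{(n+1)}\|_2\le C\e^{d/2}$, and Lemma \ref{local} gives $[\nabla z^{(n+1)}]_{2d,\e}\le C$ everywhere. Morrey's inequality on $B(x,7\e)$ shows that $|z^{(n+1)}(x)|\le C\e$. Adding the pieces, we obtain $|z(x)|\le C\e$.
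\end{proof}

\begin{proof}[\textbf{Proof of estimates (\ref{large2}) and (\ref{main2})}]
Let $F\in L^2_\sigma$ and $2\le q\le\infty$. If $\e>\ell$, then $\ell^2\le\e\ell$, and it suffices to apply (\ref{large1}) or (\ref{mixed}) to $u_\e$ and $u_0$ separately. Assume $\e\le\ell$. By (\ref{G}) and (\ref{large1}),
\[
\|G\|_{q,s,\ell}\le C\|F\|_{q,s,\ell}\qquad(2\le s<\infty).
\]
By Lemma \ref{twoscale}, $u_\e-u_0=\varphi+w_1+w_2$, where $w_i$ solves (\ref{res}) with data $(0,h_i)$.

Using (\ref{large1}) for $w_1$ and (\ref{thin1}) for $w_2$, and then (\ref{h1}) and (\ref{h2}), we obtain
\[
\|u_\e-u_0\|_{q,2,\ell}\le\|\varphi\|_{q,2,\ell}+C\ell\|h_1\|_{q,2,\ell}+C(\e\ell)^{1/2}\|h_2\|_{q,2,\ell}\le C\e\ell\|F\|_{q,2,\ell}.
\]
This proves (\ref{large2}) and completes the proof of Theorem \ref{thm2}.

Now let $A\in\mathrm{VMO}$. For $q<\infty$ we use (\ref{main1}) and (\ref{thin2}), and take $s=q$ in (\ref{h1}) and (\ref{h2}):
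\[
\|u_\e-u_0\|_q\le\|\varphi\|_q+C\ell\|h_1\|_q+C\e^{1-\frac1q}\ell^{\frac1q}\|h_2\|_q\le C\e\ell\|F\|_q .
\]
For $q=\infty$ we fix $s\in(d,\infty)$ and use (\ref{mixed}), (\ref{thin2}), (\ref{h1}) and (\ref{h4}):
\[
\|u_\e-u_0\|_\infty\le\|\varphi\|_\infty+C\ell\|h_1\|_{\infty,s,\ell}+C\e\|h_2\|_\infty .
\]
Therefore
\begin{equation}\label{sup}
\|u_\e-u_0\|_\infty\le C\e\ell\|F\|_{\infty,s,\ell},
\end{equation}
which contains (\ref{main2}). By (\ref{mixed}), this bound also holds when $\e>\ell$.

Finally, let $1<q<2$. Let $v_\e$ and $v_0$ solve the adjoint problems with data $(\PP f,0)$. Then $\int(u_\e-u_0)\cdot f=\int F\cdot(v_\e-v_0)$. Since $\widehat{A^*}=(\wA)^*$, the case already proved and (v) give $\|v_\e-v_0\|_{q'}\le C\e\ell\|f\|_{q'}$. This completes the proof of Theorem \ref{thm1}.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $\xi_J\chi_J\ne0$ for some trace-free matrix $\xi$. Then the factor $\e\ell$ cannot be improved in $L^2$. To see this, fix $x_0\in\Omega$ and a divergence-free $U\in C_0^\infty(B(0,\delta(x_0)/2))$ with $\nabla U(0)=\xi$. Take
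\[
u_0=\ell^2U((x-x_0)/\ell),\qquad F=\PP(\lambda u_0+\cL_0u_0),
\]
so that $\|F\|_2\le C\ell^{d/2}$. If $\e/\ell$ is small, periodic averaging gives $\|\varphi\|_2\approx\e\ell^{1+d/2}$. By (\ref{parts}), (\ref{energy}) and Lemma \ref{twoscale},
\[
\Big|\int w\cdot\bar\varphi\Big|\le C\e^2\|\nabla u_0\|_2\|\nabla w\|_2\le C(\e/\ell)^{1/2}\e^2\ell^{2+d}\le\tfrac12\|\varphi\|_2^2 .
\]
Hence $\|u_\e-u_0\|_2\ge\frac12\|\varphi\|_2\ge c\,\e\ell\|F\|_2$.
\end{remark}

\section{Convergence rates for the Navier--Stokes system}

Let $\Omega$ and $A$ be as in Theorem \ref{thm4}, and let $0\le\e\le1$. Let $\Gamma_t$ be the boundary of $\{\lambda\in\Sigma:|\lambda|\ge1/t\}$, oriented upward. If $u_\e(\lambda)$ is the solution with data $(F,0)$ and $F\in L^2_\sigma$, then
\[
e^{-t\cA_\e}F=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}u_\e(\lambda)\,d\lambda .
\]
We denote by $K_\e(t)h$ the same integral for the data $(0,h)$. For $h\in H^1(\Omega)$ it equals $e^{-t\cA_\e}\PP\dv h$. We have $\ell\le|\lambda|^{-1/2}$ and
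\[
\int_{\Gamma_t}|e^{\lambda t}||\lambda|^{-\beta}|d\lambda|\le C_\beta t^{\beta-1}.
\]
Therefore Theorem \ref{thm1} gives (\ref{semi}), as well as
\begin{equation}\label{K}
\|K_\e(t)h\|_q\le Ct^{-1/2}\|h\|_q,\qquad 1<q\le\infty .
\end{equation}
In the same way, (\ref{sup}), the inequality $\|F\|_{\infty,s,\ell}\le\ell^{-d/s}\|F\|_s$ and (v) give, for $d<s<\infty$,
\begin{equation}\label{smooth}
\big\|(e^{-t\cA_\e}-e^{-t\cA_0})\PP F\big\|_\infty\le C\e\,t^{-\frac12-\frac d{2s}}\|F\|_s .
\end{equation}
A bounded mild solution of (\ref{NS}) is a field $u_\e\in L^\infty(\Omega\times(0,T))$ such that
\[
u_\e(t)=e^{-t\cA_\e}a-\int_0^tK_\e(t-\tau)(u_\e\otimes u_\e)(\tau)\,d\tau ,
\]
where the integral converges in $L^2(\Omega)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Uniqueness follows from (\ref{K}) and Gronwall's inequality with the kernel $(t-\tau)^{-1/2}$. The field $u_0+w$ is a mild solution exactly when $w$ is a fixed point of
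\[
\mathcal Tw(t)=E(t)-\int_0^tK_\e(t-\tau)\big(w\otimes u_0+u_0\otimes w+w\otimes w\big)\,d\tau ,
\]
where
\[
E(t)=(e^{-t\cA_\e}-e^{-t\cA_0})a-\int_0^t(K_\e-K_0)(t-\tau)(u_0\otimes u_0)\,d\tau .
\]
By (\ref{semi}) and (\ref{K}), $\|E(t)\|_\infty\le C$. Since $\|\dv(u_0\otimes u_0)(\tau)\|_s\le CM^2\tau^{-1/2}$, estimates (\ref{semi}) and (\ref{smooth}) also give
\[
\|E(t)\|_\infty\le C\e\big(t^{-1/2}+t^{-\frac d{2s}}\big)\le C\e t^{-1/2}\qquad(0<t<T).
\]
Thus $\|E(t)\|_\infty\le C_1b(t)$, where $b(t)=\min\{1,\e t^{-1/2}\}$.

For $\tau\le t$ we have $b(\tau)\le(t/\tau)^{1/2}b(t)$ and $b(\tau)\le\e^{1/2}\tau^{-1/4}$. Hence, for $\kappa\ge1$,
\[
\int_0^t\frac{e^{-\kappa(t-\tau)}b(\tau)}{(t-\tau)^{1/2}}\,d\tau\le C\kappa^{-1/2}b(t),\qquad
\int_0^t\frac{b(\tau)^2}{(t-\tau)^{1/2}}\,d\tau\le C\e^{1/2}T^{1/4}b(t).
\]
Let $\|w\|_*=\sup_{0<t<T}e^{-\kappa t}\|w(t)\|_\infty/b(t)$. By (\ref{K}), on the ball $\|w\|_*\le2C_1$ the map $\mathcal T$ has Lipschitz constant at most
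\[
CM\kappa^{-1/2}+CC_1e^{\kappa T}T^{1/4}\e^{1/2}.
\]
We choose first $\kappa$ large and then $\e$ small, so that this is at most $\frac12$. Since $\|\mathcal T0\|_*\le C_1$, the map $\mathcal T$ is a contraction of the ball into itself. Its fixed point satisfies $\|w(t)\|_\infty\le2C_1e^{\kappa T}\e t^{-1/2}$, as required.
\end{proof}

\end{document}
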